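\documentclass[11pt,parskip=half]{scrartcl}

\usepackage[a4paper,hmargin={2.5cm,2.5cm},vmargin={2.5cm,2.5cm}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal{V}}
\newcommand{\catC}{\mathsf{C}}
\newcommand{\COMPHAUS}{\mathsf{CompHaus}}
\newcommand{\VCH}{\V\text{-}\mathsf{CatCH}}
\newcommand{\ftF}{\mathsf{F}}
\newcommand{\ftG}{\mathsf{G}}
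\newcommand{\ftH}{\mathsf{H}}
\newcommand{\ftK}{\mathsf{K}}
\newcommand{\ftU}{\mathsf{U}}
\newcommand{\upc}{\mathord{\uparrow}}
\newcommand{\downc}{\mathord{\downarrow}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\df}[1]{\emph{\textbf{#1}}}
\DeclareMathOperator{\CoAlg}{CoAlg}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{A short proof of completeness for Hausdorff coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Hofmann and Nora proved that the coalgebras of a Hausdorff polynomial functor
  on quantale-enriched compact Hausdorff spaces form a complete and cocomplete
  category. We give a short, self-contained proof of this theorem. First, every
  limit of coalgebras is a terminal coalgebra for a functor on a slice category,
  so it suffices to show that limits of chains are preserved. Secondly, for the
  Hausdorff functor this follows from a single exchange of an infimum with a
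  supremum. The argument uses no factorisation structures, no comonads and no
  theory of ordered or stably compact spaces. It applies to every completely
  distributive quantale, and so removes one of the two hypotheses of the
  original theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

Colimits of coalgebras are computed in the base category, whereas limits may
fail to exist: the powerset functor does not even have a terminal coalgebra. A
well-tried remedy is to replace subsets by compact subsets. It has been studied
in several settings:
\begin{enumerate}
\item for the Vietoris functor on Stone spaces and on Hausdorff spaces (see
  \cite{KKV04,HNN19,AMM23});
\item for its variants on Nachbin's ordered compact spaces (see
  \cite{HNN19,AD23});
\item for the Hausdorff functor on metric spaces (see \cite{AMM23});
\item and for the Hausdorff functor $\ftH$ on the category $\VCH$ of compact
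  Hausdorff spaces with a compatible enrichment in a quantale $\V$ (see
  \cite{HN20}).
\end{enumerate}

This paper concerns the last setting. The main theorem of Hofmann and Nora
\cite[Theorem~4.46]{HN20}\footnote{Numbers in references to \cite{HN20} are
  those of the arXiv version of August 2019.} states that $\CoAlg(\ftF)$ is
complete and cocomplete for every \emph{Hausdorff polynomial} functor $\ftF$ on
$\VCH$, that is, for every functor built from $\ftH$, the identity and constants
by composition, finite sums and finite products. They assume that $\V$ is
completely distributive and that the elements totally below its unit form a
directed set.

Their proof has three stages. To construct $\ftH$, they study several topologies
on $\V$ and on the spaces, show that enriched and order-theoretic up-closures of
compact sets agree, and then invoke Nachbin's separation theorems
\cite{Nac65}. To show that $\ftH$ preserves codirected limits, they treat the
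enrichment by a compactness argument and take the topological part from the
ordered case \cite{HNN19}. To obtain all limits of coalgebras, they combine the
existence of cofree coalgebras, comonadicity, an existence theorem for
equalisers and a theorem of Linton \cite{Lin69}. This last stage needs a
factorisation structure, wellpoweredness, cocompleteness and the preservation of
initial monomorphisms. We know of no other proof for general $\V$. For ordered
compact spaces, Abbadini and Di Liberti \cite{AD23} show that the duals of
categories of Vietoris coalgebras are monadic over sets, which yields
completeness by way of duality theory.

We replace each stage by a direct argument.
\begin{itemize}
\item The space $\ftH X$ is a quotient of the ordinary Vietoris space of $X$
  (Proposition~\ref{prop:functor}). Checking this takes only the tube lemma, and
  the directedness hypothesis is never needed.
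\item One exchange formula (Lemma~\ref{lem:exchange}) shows both that the
  comparison map $\ftH(\lim X_i)\to\lim\ftH X_i$ is fully faithful and that it
  is surjective. Nothing has to be imported from the ordered case.
\item The cones over a diagram of coalgebras are the coalgebras of a functor on
  a slice category (Theorem~\ref{thm:slice}). Hence the usual construction of a
  terminal coalgebra produces all limits at once.
\end{itemize}
The outcome is Theorem~\ref{thm:main}, which is the theorem of \cite{HN20} for an
arbitrary completely distributive quantale. No result of \cite{HN20} is used.
Apart from textbook facts on lattices, categories and compact spaces, we cite
only Ad\'amek's construction of terminal coalgebras.

Several ideas are borrowed. Theorem~\ref{thm:slice} is dual to a classical fact
about colimits of algebras, and the passage to a comma category goes back at
least to Kelly (see \cite{Kel80} and also \cite{AK80}); we claim no novelty for
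it. The first step of Proposition~\ref{prop:functor} adapts the proof of
\cite[Proposition~4.18]{HN20}, and its conclusion is noted in
\cite[Remark~4.21]{HN20}. Lemma~\ref{lem:exchange} is a lattice-valued form of a
familiar Dini-type principle. Its proof is that of
\cite[Proposition~4.32]{HN20}, except that we let the domain vary; this is what
makes it give surjectivity as well.

\section{Cones as coalgebras}
\label{sec:cones}

For a functor $\ftF\colon\catC\to\catC$, the category $\CoAlg(\ftF)$ has as
objects the pairs $(X,c)$ with $c\colon X\to\ftF X$, and as morphisms
$(X,c)\to(X',c')$ the arrows $g\colon X\to X'$ with $c'\cdot g=\ftF g\cdot c$.
Its forgetful functor to $\catC$ creates colimits. By a \df{chain} we mean a
diagram of the form $X_0\leftarrow X_1\leftarrow X_2\leftarrow\cdots$.

\begin{theorem}[dual of \cite{Ada74}; see also \cite{Bar93}]
  \label{thm:adamek}
  If an endofunctor $\ftG$ of a complete category preserves limits of chains,
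  then the limit of $1\leftarrow\ftG1\leftarrow\ftG\ftG1\leftarrow\cdots$ carries
  a terminal $\ftG$-coalgebra.
\end{theorem}

The same hypotheses already give all limits.

\begin{theorem}
  \label{thm:slice}
  If $\catC$ is complete and $\ftF\colon\catC\to\catC$ preserves limits of
  chains, then $\CoAlg(\ftF)$ is complete.
\end{theorem}
\begin{proof}
  Let $D=(X_i,c_i)_{i\in I}$ be a small diagram in $\CoAlg(\ftF)$. Form the
  limits $(\pi_i\colon L\to X_i)_i$ and $(\rho_i\colon M\to\ftF X_i)_i$ in
  $\catC$, and define $c\colon L\to M$ and $s\colon\ftF L\to M$ by
  $\rho_i\cdot c=c_i\cdot\pi_i$ and $\rho_i\cdot s=\ftF\pi_i$. A cone over $D$
  with vertex $(Y,d)$ is an arrow $h\colon Y\to L$ such that every $\pi_i\cdot h$
  is a coalgebra morphism; equivalently, such that
  \begin{equation}
    \label{eq:cone}
    c\cdot h=s\cdot\ftF h\cdot d.
  \end{equation}
  Let $\ftG\colon\catC/L\to\catC/L$ send $(Y,h)$ to the left-hand arrow of the
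  pullback
  \begin{equation*}
    \begin{tikzcd}
      L\times_M\ftF Y \ar[r]\ar[d] & \ftF Y \ar[d,"s\cdot\ftF h"] \\
      L \ar[r,"c"'] & M.
    \end{tikzcd}
  \end{equation*}
  A $\ftG$-coalgebra structure on $(Y,h)$ is an arrow
  $\langle h,d\rangle\colon Y\to L\times_M\ftF Y$, that is, an arrow
  $d\colon Y\to\ftF Y$ satisfying \eqref{eq:cone}. A morphism of
  $\ftG$-coalgebras is an arrow $g$ with $h'\cdot g=h$ and
  $d'\cdot g=\ftF g\cdot d$. Thus $\CoAlg(\ftG)$ is the category of cones over
  $D$, and its terminal objects are the limits of $D$.

  The functor $\ftG$ is the composite of $\catC/L\to\catC/M$,
  $(Y,h)\mapsto(\ftF Y,s\cdot\ftF h)$, with pullback along $c$. The former
  preserves limits of chains because connected limits in a slice category are
  computed in $\catC$, and the latter is a right adjoint. Since $\catC/L$ is
  complete, Theorem~\ref{thm:adamek} applies.
\end{proof}

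\section{The Hausdorff structure on $\V$-categories}
\label{sec:structure}

Let $(\V,\otimes,k)$ be a commutative unital quantale: a complete lattice with a
commutative monoid structure such that $\otimes$ distributes over suprema. A
\df{$\V$-category} $(X,a)$ is a set with a map $a\colon X\times X\to\V$ such that
$k\le a(x,x)$ and $a(x,y)\otimes a(y,z)\le a(x,z)$. A map
$f\colon(X,a)\to(Y,b)$ is a \df{$\V$-functor} if $a(x,y)\le b(f(x),f(y))$ for all
$x,y$, and it is \df{fully faithful} if equality always holds.

\begin{definition}
  For subsets $A,B$ and a point $y$ of a $\V$-category $(X,a)$, we write
  \[
    a(A,y)=\bigvee_{x\in A}a(x,y),\qquad
    \ftH a(A,B)=\bigwedge_{y\in B}a(A,y),\qquad
    \upc A=\{y\in X\mid k\le a(A,y)\}.
  \]
  The set $\downc A$ is defined like $\upc A$, using the dual structure
  $(x,y)\mapsto a(y,x)$. We say that $A$ is \df{increasing} if $A=\upc A$, and
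  \df{decreasing} if $A=\downc A$.
\end{definition}

The operators $\upc$ and $\downc$ are monotone, and
\begin{equation}
  \label{eq:order}
  k\le\ftH a(A,B)\iff B\subseteq\upc A.
\end{equation}
The following facts are standard (see \cite{ACT10,Stu10,HN20}).

\begin{lemma}
  \label{lem:basic}
  Let $(X,a)$ be a $\V$-category and $A,B\subseteq X$.
  \begin{enumerate}
  \item $\ftH a$ is a $\V$-category structure on the powerset of $X$.
  \item $\ftH a(\upc A,\upc B)=\ftH a(A,B)$ and $a(\upc A,y)=a(A,y)$ for all
    $y\in X$. The set $\upc A$ is increasing and contains $A$; dually,
    $\downc A$ is decreasing and contains $A$.
  \item Every $\V$-functor $f\colon(X,a)\to(Y,b)$ satisfies
    $\ftH a(A,B)\le\ftH b(f(A),f(B))$ and $\upc f(\upc A)=\upc f(A)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  From $k\le a(x,x)$ we get $A\subseteq\upc A$, that is, $k\le\ftH a(A,A)$. For
  $z\in X$,
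  \[
    \ftH a(A,B)\otimes a(B,z)\le\bigvee_{y\in B}a(A,y)\otimes a(y,z)\le a(A,z),
  \]
  which gives transitivity. Call $A$ and $A'$ isomorphic if $k\le\ftH a(A,A')$
  and $k\le\ftH a(A',A)$. By transitivity, isomorphic sets are interchangeable in
  both arguments of $\ftH a$, and so have the same up-closure. By
  \eqref{eq:order}, $A$ and $\upc A$ are isomorphic, which proves the second
  assertion. The inequality in the third is immediate, and it shows that $f(A)$
  and $f(\upc A)$ are isomorphic.
\end{proof}

\section{Hausdorff polynomial functors on $\VCH$}
\label{sec:compact}

\subsection{The Hausdorff functor as a quotient of the Vietoris functor}

We write $v\lll u$ ($v$ is \df{totally below} $u$) if every $S\subseteq\V$ with
$u\le\bigvee S$ has an element above $v$.

\begin{assumption}
  From now on the lattice $\V$ is completely distributive; equivalently
  \cite{Ran53}, $u=\bigvee\{v\in\V\mid v\lll u\}$ for every $u\in\V$.
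\end{assumption}

A map $\varphi\colon Z\to\V$ on a topological space is \df{upper semicontinuous}
if the set $\{z\in Z\mid u\le\varphi(z)\}$ is closed for every $u\in\V$.

\begin{definition}
  \label{def:space}
  A \df{$\V$-categorical compact Hausdorff space} is a $\V$-category $(X,a)$ with
  a compact Hausdorff topology on $X$ for which $a\colon X\times X\to\V$ is upper
  semicontinuous. These spaces and the continuous $\V$-functors form the category
  $\VCH$.
\end{definition}

In \cite{HN20} the same category is introduced through the ultrafilter monad;
Appendix~\ref{sec:appendix} compares the two descriptions. A continuous bijection
between compact Hausdorff spaces is a homeomorphism, so \emph{every bijective,
fully faithful morphism of $\VCH$ is an isomorphism}.

\begin{proposition}[\cite{Tho09}]
  \label{prop:limits}
  The category $\VCH$ is complete and cocomplete. The limit of a diagram
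  $(X_i,a_i)_{i\in I}$ is its limit $(p_i\colon X\to X_i)_i$ in $\COMPHAUS$, with
  the structure
  \begin{equation}
    \label{eq:limit}
    a(x,y)=\bigwedge_{i\in I}a_i(p_i(x),p_i(y)).
  \end{equation}
  The sum of two spaces is their disjoint union, with value $\bot$ on pairs of
  points from different summands.
\end{proposition}
\begin{proof}
  For any family of continuous maps $p_i\colon X\to X_i$ on a compact Hausdorff
  space $X$, formula \eqref{eq:limit} defines a $\V$-category structure, which is
  upper semicontinuous because intersections of closed sets are closed. A map $g$
  into $(X,a)$ is a $\V$-functor precisely when all $p_i\cdot g$ are. So the
  forgetful functor to the complete and cocomplete category $\COMPHAUS$ is
  topological, and therefore lifts limits and colimits
  \cite[Section~21]{AHS90}. The stated disjoint union is an object of $\VCH$ and
  visibly has the universal property of the sum.
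\end{proof}

For a compact Hausdorff space $X$, let $\ftK X$ be the set of its closed subsets,
including $\varnothing$. The \df{Vietoris topology} on $\ftK X$ is generated by
the sets
\[
  U^\Diamond=\{A\mid A\cap U\neq\varnothing\}
  \qquad\text{and}\qquad
  U^\Box=\{A\mid A\subseteq U\}
  \qquad(U\subseteq X\text{ open}).
\]
It is classical that $\ftK X$ is compact Hausdorff, and that
$\ftK f\colon A\mapsto f(A)$ is continuous whenever $f$ is (see
\cite{Mic51,Eng89}).

\begin{definition}[\cite{HN20}]
  For $(X,a)$ in $\VCH$, let $\ftH X$ be the set of closed increasing subsets of
  $X$, with the structure $\ftH a$. Its topology is generated by the traces on
  $\ftH X$ of the sets
  \[
    (X\setminus B)^\Diamond\quad(B\text{ closed and increasing})
    \qquad\text{and}\qquad
    (X\setminus C)^\Box\quad(C\text{ closed and decreasing}).
  \]
  For a morphism $f$, put $\ftH f(A)=\upc f(A)$.
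\end{definition}

Since our assumption on $\V$ is weaker than that of \cite{HN20}, we verify that
this defines a functor.

\begin{lemma}
  \label{lem:tube}
  Let $(X,a)$ be in $\VCH$ and let $A\subseteq X$ be closed.
  \begin{enumerate}
  \item\label{it:tube} If $u\nleq a(A,y)$, then there are closed neighbourhoods
    $M$ of $A$ and $N$ of $y$ with $u\nleq\bigvee_{x\in M,\,z\in N}a(x,z)$.
  \item\label{it:closed} The sets $\upc A$ and $\downc A$ are closed.
  \item\label{it:cover} If $C$ is closed and disjoint from $\upc A$, then there
    are a closed neighbourhood $M$ of $A$ and closed sets $N_1,\dots,N_n$
    covering $C$ such that $\upc M\cap N_j=\varnothing=M\cap\downc N_j$ for all
    $j$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Choose $v\lll u$ with $v\nleq a(A,y)$. The open set
  $\{(x,z)\mid v\nleq a(x,z)\}$ contains $A\times\{y\}$. By the tube lemma and
  normality, it contains a product $M\times N$ of closed neighbourhoods of $A$
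  and $y$. As $v\lll u$, this proves (\ref{it:tube}).

  Taking $u=k$, we obtain for each $y\notin\upc A$ closed neighbourhoods $M_y$ of
  $A$ and $N_y$ of $y$ with
  $\upc M_y\cap N_y=\varnothing=M_y\cap\downc N_y$. In particular $N_y$ misses
  $\upc A$, so $\upc A$ is closed; dually, so is $\downc A$. For
  (\ref{it:cover}), cover $C$ by finitely many $N_y$ and let $M$ be the
  intersection of the corresponding $M_y$.
\end{proof}

\begin{proposition}
  \label{prop:functor}
  $\ftH$ is an endofunctor of $\VCH$, and $q\colon\ftK X\to\ftH X$,
  $A\mapsto\upc A$, is a quotient map for every $X$ in $\VCH$.
\end{proposition}
\begin{proof}
  By Lemma~\ref{lem:tube}(\ref{it:closed}), $q$ is well defined, and it is
  surjective because it fixes $\ftH X$.

  \emph{$\ftH a$ is upper semicontinuous on $\ftK X\times\ftK X$.} If
  $u\nleq\ftH a(A,B)$, then $u\nleq a(A,y)$ for some $y\in B$. With $M$ and $N$
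  as in Lemma~\ref{lem:tube}(\ref{it:tube}), we have $u\nleq\ftH a(A',B')$ on the
  whole neighbourhood $(\Int M)^\Box\times(\Int N)^\Diamond$ of $(A,B)$.

  \emph{$q$ is continuous.} For $B$ closed and increasing, $\upc A\subseteq B$ is
  equivalent to $A\subseteq B$, so the preimage of $(X\setminus B)^\Diamond$ is
  open. If $C$ is closed and $\upc A$ misses $C$, then
  Lemma~\ref{lem:tube}(\ref{it:cover}) gives a neighbourhood $(\Int M)^\Box$ of
  $A$ which $q$ maps into $(X\setminus C)^\Box$.

  \emph{$\ftH X$ is Hausdorff.} Let $A,B\in\ftH X$ and $y\in B\setminus A$.
  Lemma~\ref{lem:tube}(\ref{it:cover}), with $C=\{y\}$, gives a closed
  neighbourhood $M$ of $A$ with $y\notin\upc M$. With $C=X\setminus\Int M$, it
  gives closed sets $N_1,\dots,N_n$ covering $X\setminus\Int M$ with
  $A\cap\downc N_j=\varnothing$. Then
  \[
    \bigcap_{j=1}^n(X\setminus\downc N_j)^\Box
    \qquad\text{and}\qquad
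    (X\setminus\upc M)^\Diamond
  \]
  are open neighbourhoods in $\ftH X$ of $A$ and $B$, respectively. They are
  disjoint, since every member of the first is contained in $M$.

  Thus $\ftH X$ is compact Hausdorff and $q$ is a quotient map. The rest follows
  from Lemma~\ref{lem:basic}. The set of pairs in $\ftH X\times\ftH X$ with
  $u\le\ftH a(A,B)$ is the image under $q\times q$ of the corresponding compact
  subset of $\ftK X\times\ftK X$, hence closed. For a morphism $f$, the map
  $\ftH f$ is a $\V$-functor and satisfies $\ftH f\cdot q=q\cdot\ftK f$. This
  equation shows that $\ftH f$ is continuous and, $q$ being surjective, that
  $\ftH$ preserves identities and composites.
\end{proof}

\subsection{Coalgebras of Hausdorff polynomial functors}

A diagram is \df{codirected} if it is indexed by a non-empty partially ordered
set $I$ in which any two elements have a lower bound; chains are an example. We
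denote its transition maps by $p_{ji}$, for $j\le i$. We use the fact that a
codirected limit of non-empty compact Hausdorff spaces is non-empty
\cite[Theorem~3.2.13]{Eng89}.

\begin{lemma}
  \label{lem:exchange}
  Let $(p_i\colon A\to A_i)_{i\in I}$ be a codirected limit in $\COMPHAUS$, and
  let $\varphi_i\colon A_i\to\V$ be upper semicontinuous maps with
  $\varphi_j\le\varphi_i\cdot p_{ji}$ for $j\le i$. Then
  \[
    \bigvee_{x\in A}\,\bigwedge_{i\in I}\varphi_i(p_i(x))
    =\bigwedge_{i\in I}\,\bigvee_{x\in A_i}\varphi_i(x).
  \]
\end{lemma}
\begin{proof}
  The inequality $\le$ is clear. Let $v$ be totally below the right-hand side.
  The sets $B_i=\{x\in A_i\mid v\le\varphi_i(x)\}$ are non-empty and closed, and
  $p_{ji}(B_j)\subseteq B_i$. A point of their limit is an $x\in A$ with
  $v\le\varphi_i(p_i(x))$ for all $i$. Hence $v$ is below the left-hand side.
\end{proof}

\begin{theorem}
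  \label{thm:codirected}
  Codirected limits in $\VCH$ are preserved by $\ftH$.
\end{theorem}
\begin{proof}
  Let $(p_i\colon(X,a)\to(X_i,a_i))_{i\in I}$ be a codirected limit, and consider
  the comparison morphism
  \[
    t\colon\ftH X\longrightarrow\lim_i\ftH X_i,\qquad
    A\longmapsto(\upc p_i(A))_{i\in I}.
  \]
  It suffices to show that $t$ is fully faithful and bijective.

  Let $A,B\in\ftH X$ and $y\in X$. Apply Lemma~\ref{lem:exchange} to the constant
  diagram with value $A$ and the maps $\varphi_i(x)=a_i(p_i(x),p_i(y))$. By
  \eqref{eq:limit}, this gives $a(A,y)=\bigwedge_i a_i(p_i(A),p_i(y))$. Taking
  the infimum over $y\in B$,
  \[
    \ftH a(A,B)=\bigwedge_{i\in I}\ftH a_i(p_i(A),p_i(B))
    =\bigwedge_{i\in I}\ftH a_i(\upc p_i(A),\upc p_i(B)).
  \]
  So $t$ is fully faithful. It is therefore injective: if $t(A)=t(B)$, then $A$
  and $B$ contain each other by \eqref{eq:order}.

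  Now let $(A_i)_{i\in I}$ be a point of $\lim_i\ftH X_i$, so that
  $\upc p_{ji}(A_j)=A_i$ for $j\le i$. The spaces $A_i$ form a codirected
  diagram, whose limit is the closed subset $A=\bigcap_i p_i^{-1}(A_i)$ of $X$.
  Fix $i\in I$ and $y\in X_i$. Restricting this diagram to the indices $j\le i$
  does not change its limit, and Lemma~\ref{lem:exchange} with
  $\varphi_j(x)=a_i(p_{ji}(x),y)$ gives
  \[
    a_i(p_i(A),y)=\bigwedge_{j\le i}a_i(p_{ji}(A_j),y)=a_i(A_i,y),
  \]
  where the last step uses $\upc p_{ji}(A_j)=A_i$ and Lemma~\ref{lem:basic}.
  Hence $\upc p_i(\upc A)=\upc p_i(A)=A_i$ for every $i$, that is,
  $t(\upc A)=(A_i)_{i\in I}$.
\end{proof}

\begin{definition}
  The \df{Hausdorff polynomial} functors on $\VCH$ are those obtained from
  $\ftH$, the identity and the constant functors by composition, binary products
  and binary sums.
\end{definition}

\begin{theorem}
  \label{thm:main}
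  Let $\V$ be a completely distributive, commutative and unital quantale, and let
  $\ftF$ be a Hausdorff polynomial functor on $\VCH$. Then $\ftF$ preserves
  codirected limits, and $\CoAlg(\ftF)$ is complete and cocomplete.
\end{theorem}
\begin{proof}
  Codirected limits are preserved by the identity, by constant functors and, by
  Theorem~\ref{thm:codirected}, by $\ftH$. This property is inherited by
  composites and products. It is also inherited by sums. Indeed, for codirected
  diagrams $(X_i)_i$ and $(Y_i)_i$, a compatible family in $(X_i+Y_i)_i$ lies
  entirely in the $X_i$ or entirely in the $Y_i$. So the comparison morphism
  $\lim X_i+\lim Y_i\to\lim(X_i+Y_i)$ is bijective, and it is fully faithful by
  Proposition~\ref{prop:limits}.

  Thus $\ftF$ preserves codirected limits. Since $\VCH$ is complete,
  $\CoAlg(\ftF)$ is complete by Theorem~\ref{thm:slice}. It is cocomplete because
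  $\VCH$ is cocomplete and the forgetful functor creates colimits.
\end{proof}

\begin{example}
  Theorem~\ref{thm:main} covers quantales that \cite{HN20} excludes. Take
  $\V=\{0,1\}^2$ with $\otimes=\wedge$, so that an object of $\VCH$ is a compact
  Hausdorff space with two closed preorders. Both $(1,0)$ and $(0,1)$ are totally
  below $k=(1,1)$, but their supremum is not. The reduction to ordered spaces
  fails here: if $a(x_1,y)=(1,0)$ and $a(x_2,y)=(0,1)$, then
  $y\in\upc\{x_1,x_2\}$, although $k\nleq a(x_1,y)$ and $k\nleq a(x_2,y)$.
\end{example}

\begin{remark}
  The proof of completeness uses only limits in the base category. It therefore
  applies unchanged to any full subcategory of $\VCH$ that is closed under limits
  and to which $\ftF$ restricts. Under additional hypotheses on $\V$, the
  enriched Priestley spaces are shown in \cite{HN20} to be such a subcategory,
  provided that the constants in $\ftF$ are Priestley spaces.
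\end{remark}

\appendix
\section{Appendix}
\label{sec:appendix}

For completeness, we check that Definition~\ref{def:space} describes the category
used in \cite{HN20}; this is \cite[Proposition~3.22]{HR18}. Let $\ftU X$ be the
set of ultrafilters on $X$. For a $\V$-category $(X,a)$ and
$\fw\in\ftU(X\times X)$, put
\[
  \widehat{a}(\fw)=\bigwedge_{W\in\fw}\,\bigvee_{(x,y)\in W}a(x,y).
\]
The $\V$-category structure on $\ftU X$ assigns to a pair of ultrafilters the
supremum of $\widehat{a}(\fw)$ over all $\fw$ projecting to that pair. An object
of $\VCH$ in the sense of \cite{Tho09,HN20} is a $\V$-category with a compact
Hausdorff topology whose convergence $\ftU X\to X$ is a $\V$-functor, and the
morphisms are the continuous $\V$-functors. The condition on objects says that
\begin{equation}
  \label{eq:ultra}
  \widehat{a}(\fw)\le a(x,y)\qquad\text{whenever $\fw$ converges to $(x,y)$.}
\end{equation}

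\begin{proposition}
  Condition \eqref{eq:ultra} holds if and only if $a$ is upper semicontinuous.
\end{proposition}
\begin{proof}
  Write $R_u=\{(x,y)\mid u\le a(x,y)\}$. Assume \eqref{eq:ultra}. A point $(x,y)$
  in the closure of $R_u$ is the limit of an ultrafilter $\fw$ containing $R_u$.
  Every member of $\fw$ meets $R_u$, so $u\le\widehat{a}(\fw)\le a(x,y)$. Hence
  $R_u$ is closed.

  Conversely, assume that all $R_u$ are closed, let $\fw$ converge to $(x,y)$,
  and let $v\lll\widehat{a}(\fw)$. Every member of $\fw$ meets $R_v$, so
  $(x,y)\in R_v$. Taking the supremum over $v$ gives \eqref{eq:ultra}.
\end{proof}

\begin{thebibliography}{AMM23}

\bibitem[ACT10]{ACT10}
A.~Akhvlediani, M.~M. Clementino and W.~Tholen.
On the categorical meaning of Hausdorff and Gromov distances, I.
\emph{Topology Appl.} 157 (2010), 1275--1295.

\bibitem[AD23]{AD23}
M.~Abbadini and I.~Di~Liberti.
Duality for coalgebras for Vietoris and monadicity.
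arXiv:2302.09529, 2023.

\bibitem[Ad\'a74]{Ada74}
J.~Ad\'amek.
Free algebras and automata realizations in the language of categories.
\emph{Comment. Math. Univ. Carolinae} 15 (1974), 589--602.

\bibitem[AHS90]{AHS90}
J.~Ad\'amek, H.~Herrlich and G.~E. Strecker.
\emph{Abstract and Concrete Categories}. Wiley, 1990.

\bibitem[AK80]{AK80}
J.~Ad\'amek and V.~Koubek.
Are colimits of algebras simple to construct?
\emph{J. Algebra} 66 (1980), 226--250.

\bibitem[AMM23]{AMM23}
J.~Ad\'amek, S.~Milius and L.~S. Moss.
On Kripke, Vietoris and Hausdorff polynomial functors.
In \emph{CALCO 2023}, LIPIcs 270, 21:1--21:20.
Extended version: Terminal coalgebras in countably many steps, arXiv:2303.11071.

\bibitem[Bar93]{Bar93}
M.~Barr.
Terminal coalgebras in well-founded set theory.
\emph{Theoret. Comput. Sci.} 114 (1993), 299--315.

\bibitem[Eng89]{Eng89}
R.~Engelking.
\emph{General Topology}. Second edition, Heldermann, 1989.

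\bibitem[HN20]{HN20}
D.~Hofmann and P.~Nora.
Hausdorff coalgebras.
\emph{Appl. Categ. Structures} 28 (2020), 773--806. arXiv:1908.04380.

\bibitem[HNN19]{HNN19}
D.~Hofmann, R.~Neves and P.~Nora.
Limits in categories of Vietoris coalgebras.
\emph{Math. Structures Comput. Sci.} 29 (2019), 552--587.

\bibitem[HR18]{HR18}
D.~Hofmann and C.~D. Reis.
Convergence and quantale-enriched categories.
\emph{Categ. Gen. Algebr. Struct. Appl.} 9 (2018), 77--138.

\bibitem[Kel80]{Kel80}
G.~M. Kelly.
A unified treatment of transfinite constructions for free algebras, free monoids,
colimits, associated sheaves, and so on.
\emph{Bull. Austral. Math. Soc.} 22 (1980), 1--83.

\bibitem[KKV04]{KKV04}
C.~Kupke, A.~Kurz and Y.~Venema.
Stone coalgebras.
\emph{Theoret. Comput. Sci.} 327 (2004), 109--134.

\bibitem[Lin69]{Lin69}
F.~E.~J. Linton.
Coequalizers in categories of algebras.
In \emph{Seminar on Triples and Categorical Homology Theory}, Lecture Notes in
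Math. 80, Springer, 1969, 75--90.

\bibitem[Mic51]{Mic51}
E.~Michael.
Topologies on spaces of subsets.
\emph{Trans. Amer. Math. Soc.} 71 (1951), 152--182.

\bibitem[Nac65]{Nac65}
L.~Nachbin.
\emph{Topology and Order}. Van Nostrand, 1965.

\bibitem[Ran53]{Ran53}
G.~N. Raney.
A subdirect-union representation for completely distributive complete lattices.
\emph{Proc. Amer. Math. Soc.} 4 (1953), 518--522.

\bibitem[Stu10]{Stu10}
I.~Stubbe.
``Hausdorff distance'' via conical cocompletion.
\emph{Cah. Topol. G\'eom. Diff\'er. Cat\'eg.} 51 (2010), 51--76.

\bibitem[Tho09]{Tho09}
W.~Tholen.
Ordered topological structures.
\emph{Topology Appl.} 156 (2009), 2148--2157.

\end{thebibliography}

\end{document}
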